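\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\sm}{\setminus}

\title{Embedding 2-complexes with trivial first homology\\ in 3-space\\ \Large A short proof via a basis of faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Carmesin's theorem that a 2-dimensional simplicial complex with trivial first homology over a prime field embeds in 3-space exactly when it is simply connected and admits a planar rotation system. Both implications come from choosing a basis of the cycle space among the face boundaries.
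\end{abstract}

\section{Introduction}

Carmesin proved an analogue of Kuratowski's theorem for simply connected 2-complexes in 3-space \cite{CarI,CarAll}. The topological part of that work \cite{CarII} reduces embeddability to a combinatorial condition. In this paper we give a simpler proof of this reduction.

The condition concerns the \emph{link graphs}, which record how edges and faces meet at each vertex. Informally, a \emph{planar rotation system} is a way of drawing all link graphs on oriented spheres such that the two ends of any edge see the faces at that edge in opposite cyclic orders.

\begin{thm}[Carmesin \cite{CarII}]\label{simply}
For simply connected simplicial complexes, topological embeddability in $\Sbb^3$ is equivalent to the existence of a planar rotation system.
\end{thm}

We prove the following stronger statement, which is the main result of \cite{CarII}. It contains Theorem~\ref{simply}, since simply connected complexes have trivial first homology.

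\begin{thm}[Carmesin \cite{CarII}]\label{main}
Let $p$ be a prime. For a simplicial complex $C$ with $H_1(C,\Fbb_p)=0$, the following are equivalent.
\begin{enumerate}
\item $C$ embeds topologically in $\Sbb^3$;
\item $C$ is simply connected and admits a planar rotation system.
\end{enumerate}
\end{thm}

The idea is as follows. Either condition gives a handlebody around the 1-skeleton on whose boundary the faces trace disjoint curves. Pick faces whose boundaries form a basis of the cycle space, and attach 2-handles along their curves only. Linear independence keeps the boundary surface connected, and the number of handles then forces it to be a sphere. This one sphere yields both implications.

The proof in \cite{CarII} studies the `local surfaces' of a rotation system. It shows that they are spheres by proving two opposite Euler-type inequalities for a dual complex, and it removes cut vertices by induction. An alternative for one step is sketched there too. We need no local surfaces, no dual complex and no induction, and link graphs may be disconnected throughout.

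A second route can be assembled from the literature. One thickens the whole complex to a 3-manifold by the theorems of Neuwirth \cite{Neu} and Skopenkov \cite{Sko}, and determines its boundary components by the `half lives, half dies' consequence of Poincar\'e--Lefschetz duality. Tonkonog \cite{Ton} combines these tools to study embeddings in homology spheres. Fulek and T\'oth \cite{FT} remark that the passage from thickenability to embeddability for simply connected complexes appears to be well known. Our proof uses neither a thickening theorem nor a duality theorem. It shares with both routes the plan of building a 3-manifold around the complex, and the two deep results quoted in Section~\ref{basics}.

The individual steps have classical sources. Gluing balls along matching discs in the link graphs goes back to Neuwirth \cite{Neu}, and the resulting surface with its curves appears in \cite{FT}. That homologically independent curves do not separate a surface is familiar from Heegaard diagrams. A basis of faces is a 2-dimensional spanning tree in the spirit of Kalai \cite{Kal}. Our contribution is the observation that passing to such a basis lets these steps prove all of Theorem~\ref{main}.

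Section~\ref{basics} fixes notation and states the results we quote. In Section~\ref{rot} we construct the handlebody, and in Section~\ref{basis} the sphere. Theorem~\ref{main} is deduced in Section~\ref{emb}.

\section{Basic definitions}\label{basics}

Simplicial complexes $C=(V,E,F)$ are finite and have dimension at most two, and we identify them with their geometric realisations. A disconnected complex counts as simply connected if all its components are. We write $G$ for the 1-skeleton of $C$. If $C$ is connected, the \emph{cycle space} $H_1(G,\Fbb_p)$ has dimension
\[
g=|E|-|V|+1 .
\]
The condition $H_1(C,\Fbb_p)=0$ says that this space is spanned by the face boundaries $\partial f$.

Manifolds, discs, curves and drawings are piece-wise linear. A \emph{handlebody} is a connected oriented 3-manifold $H$ obtained from finitely many 3-balls by identifying disjoint discs on their boundaries in pairs. With $n$ balls and $m$ pairs, $H$ has Euler characteristic $n-m$, and $\partial H$ is a connected closed orientable surface of Euler characteristic $2n-2m=2\chi(H)$.

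Besides Van Kampen's theorem \cite[Section 1.2]{Hat} and textbook facts about regular neighbourhoods \cite{RS}, we use the following two results. Both are used in \cite{CarII} as well.

\begin{thm}[Bing \cite{Bin}, Papakyriakopoulos \cite{Pap}; see also \cite{MTW}]\label{pl}
Every simplicial complex of dimension at most two that embeds topologically in $\Sbb^3$ also embeds piece-wise linearly.
\end{thm}

\begin{thm}[Perelman \cite{Per}]\label{poincare}
Every closed, connected and simply connected 3-manifold is homeomorphic to $\Sbb^3$.
\end{thm}

\section{Rotation systems}\label{rot}

In this section we show that planar rotation systems and embeddings both give rise to a handlebody around the 1-skeleton.

The link graph $L(v)$ has a vertex for each edge of $C$ at $v$, and each face at $v$ joins the two of its edges that contain $v$. A drawing of $L(v)$ on an oriented sphere determines at each vertex $e$ a cyclic orientation of the faces containing $e$, the \emph{rotator} at $e$. The complex $C$ \emph{admits a planar rotation system} if every link graph can be drawn without crossings on an oriented sphere so that, for each edge $e=vw$, the rotators at $e$ in $L(v)$ and $L(w)$ are reverse to one another.\footnote{In \cite{CarII} each component of a link graph lies on a sphere of its own. This is equivalent, as components can be drawn side by side.}

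Given a disc $D_f$ in the interior of each face $f$, let $\gamma_f$ be its boundary curve. Removing the interiors of these discs from $C$ leaves the \emph{punctured complex} $A$.

\begin{dfn}
A \emph{sleeve} of a connected complex $C$ is a handlebody $H$ that contains $A$, for some choice of the discs $D_f$, such that all curves $\gamma_f$ lie on $\partial H$ and the inclusion $G\subseteq H$ is a homotopy equivalence.
\end{dfn}

\begin{lem}\label{glue}
A connected complex that admits a planar rotation system has a sleeve.
\end{lem}

\begin{figure}[htpb]
\begin{center}
\begin{tikzpicture}[scale=0.95]
\fill[gray!30] (0,0)--(2,0)--(2,0.577)--(1,0.577)--(1.5,1.443)--(1,1.732)--cycle;
\draw (0,0)--(4,0)--(2,3.464)--cycle;
\draw (1,0.577)--(3,0.577)--(2,2.309)--cycle;
\draw (3,1.732)--(2.5,1.443);
\draw[ultra thick] (2,0)--(2,0.577)--(1,0.577)--(1.5,1.443)--(1,1.732);
\node[left] at (0,0) {$v$};
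\node[below] at (2,0) {$e$};
\node at (2,1.15) {$D_f$};
\end{tikzpicture}
\caption{A face $f$. Its part of $A_v$ is shaded and its part of $L_v$ is bold.}\label{fig}
\end{center}
\end{figure}

\begin{proof}
Let $D_f$ be the triangle $f$ shrunk to half its size towards its barycentre. Join the midpoint of each edge $e$ by a segment to the midpoint of the parallel side of $D_f$, for each face $f$ at $e$. These segments form a star $Y_e$ centred at the midpoint of $e$, with its \emph{tips} on the curves $\gamma_f$. The stars cut $A$ into pieces $A_v$, one for each vertex $v$; see Figure~\ref{fig}. The piece $A_v$ is the cone with apex $v$ over a subdivision $L_v$ of $L(v)$. Here $L_v$ consists of the stars $Y_e$ with $v\in e$, together with one arc of $\gamma_f$ for each face $f$ at $v$.

Draw $L_v$ on an oriented sphere as the rotation system prescribes. The cone over this sphere is a 3-ball $B_v$ containing $A_v$. On $\partial B_v$ choose disjoint discs $\Delta_{v,e}$ such that $\Delta_{v,e}$ meets $L_v$ precisely in $Y_e$, and its boundary meets $L_v$ precisely in the tips of $Y_e$. For $e=vw$, the tips occur in opposite cyclic orders around $\Delta_{v,e}$ and $\Delta_{w,e}$. So the identity of $Y_e$ extends, sector by sector, to an orientation-reversing homeomorphism between these discs.

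Gluing the balls by these homeomorphisms gives a handlebody $H$, in which the pieces $A_v$ reassemble to $A$. The curves $\gamma_f$ lie on the spheres $\partial B_v$ and avoid the interiors of the gluing discs, so they lie on $\partial H$. The graph $G$ meets each gluing disc in one point and each ball in the cone over these points. Hence $G\subseteq H$ is a homotopy equivalence.
\end{proof}

For an embedded complex we run this construction backwards.

\begin{lem}\label{cut}
A connected complex $C$ embedded piece-wise linearly in $\Sbb^3$ admits a planar rotation system, and it has a sleeve $H\subseteq \Sbb^3$ with $H\cap C=A$.
\end{lem}

\begin{proof}
Triangulate $\Sbb^3$ so that a subdivision of $C$ is a subcomplex. After one barycentric subdivision, any simplex with all its vertices on $G$ lies in $G$. Let $H$ be the union of the 3-cells dual to the vertices on $G$; this is a regular neighbourhood of $G$. These 3-cells meet only in the pairwise disjoint discs dual to the edges in $G$, so $H$ is a handlebody. It meets each face $f$ in a regular neighbourhood of $\partial f$, that is, in a collar. The inner boundary $\gamma_f$ of this collar is $f\cap \partial H$, and it bounds a disc $D_f$ in $f$. So $H$ is the desired sleeve.

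For each edge $e$ of $C$ pick one of the dual discs crossing $e$, and call it $\Delta_e$. It meets $C$ in a star, with one arc across the collar of each face at $e$. The discs $\Delta_e$ cut $H$ into 3-balls $B_v$, one for each vertex $v$ of $C$, which we orient as subsets of $\Sbb^3$. The stars and the arcs of the curves $\gamma_f$ on $\partial B_v$ form a drawing of $L(v)$. For $e=vw$, the disc $\Delta_e$ inherits opposite orientations from $\partial B_v$ and $\partial B_w$. So the two rotators at $e$ are reverse.
\end{proof}

\section{Bases of faces}\label{basis}

In this section we prove the lemma behind both implications of Theorem~\ref{main}. Let $C$ be a connected complex with $H_1(C,\Fbb_p)=0$, and let $H$ be a sleeve of $C$. Then $\chi(\partial H)=2\chi(G)=2-2g$. Each curve $\gamma_f$ is homotopic in $H$ to $\partial f$, since they bound an annulus in $A$.

As the face boundaries span the cycle space, there is a set $T$ of $g$ faces whose boundaries form a basis of it. Since $\partial H$ is orientable, the curves $\gamma_f$ have disjoint annular neighbourhoods in $\partial H$. For each $f\in T$ attach the \emph{2-handle} $D_f\times[-1,1]$ to $H$ by identifying $\gamma_f\times [-1,1]$ with the annulus around $\gamma_f$, where $D_f=D_f\times\{0\}$. Call the resulting compact 3-manifold $N$.

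\begin{lem}\label{key}
The boundary of $N$ is a 2-sphere, and $\pi_1(N)\cong\pi_1(C)$.
\end{lem}

\begin{proof}
Delete from $\partial H$ the interiors of the $g$ attaching annuli, and let $R$ be a component of the remaining surface $P$. The oriented boundary of $R$ is homologous to $\sum_{f\in T}\varepsilon_f\gamma_f$, where $\varepsilon_f=\pm1$ if $R$ contains exactly one of the two boundary curves of the annulus around $\gamma_f$, and $\varepsilon_f=0$ otherwise. So this sum vanishes in the homology of $H$, and therefore
\[
\sum_{f\in T}\varepsilon_f\,\partial f=0\qquad\text{in } H_1(G,\Fbb_p).
\]
By linear independence all $\varepsilon_f$ are zero. Thus $R$ together with its adjacent annuli is a closed surface, which must be all of $\partial H$. Hence $P=R$ is connected.

We obtain $\partial N$ from $P$ by attaching $2g$ discs. So $\partial N$ is a connected closed surface of Euler characteristic $(2-2g)+2g=2$, that is, a sphere.

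By Van Kampen's theorem, $\pi_1(N)$ is the quotient of $\pi_1(H)=\pi_1(G)$ by the relations $\partial f=1$ for $f\in T$. For $f\notin T$ the curve $\gamma_f$ lies on the sphere $\partial N$, so the relation $\partial f=1$ holds in $\pi_1(N)$ too. Hence $\pi_1(N)$ is the quotient of $\pi_1(G)$ by all face relations, which is $\pi_1(C)$.
\end{proof}

\section{Embeddings in the 3-sphere}\label{emb}

We now put the three lemmas together.

\begin{proof}[Proof of Theorem~\ref{main}]
An embedded complex misses a point of $\Sbb^3$, and so it can be moved into any small ball. Thus the hypothesis and both conditions can be checked componentwise, and we may assume that $C$ is connected.

Suppose that $C$ embeds in $\Sbb^3$. By Theorem~\ref{pl} and Lemma~\ref{cut}, it admits a planar rotation system, and we may take it to be embedded with a sleeve $H\subseteq\Sbb^3$ that meets each disc $D_f$ only in $\gamma_f$. Thin regular neighbourhoods of the discs $D_f$ with $f\in T$, taken in the closure of $\Sbb^3\sm H$, are 2-handles. So we can build $N$ inside $\Sbb^3$. The closure $N'$ of $\Sbb^3\sm N$ meets $N$ in their common boundary, which is a sphere by Lemma~\ref{key}. In particular $N'$ is connected, and Van Kampen's theorem gives
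\[
\pi_1(N)*\pi_1(N')\cong\pi_1(\Sbb^3)=1 .
\]
Hence $\pi_1(C)\cong\pi_1(N)$ is trivial.

Conversely, suppose that $C$ is simply connected and admits a planar rotation system. Build $N$ from the sleeve given by Lemma~\ref{glue}, and glue a 3-ball $B$ onto the sphere $\partial N$. The closed 3-manifold $M=N\cup B$ satisfies $\pi_1(M)\cong\pi_1(N)\cong\pi_1(C)=1$. So it is homeomorphic to $\Sbb^3$ by Theorem~\ref{poincare}.

The manifold $N$ contains all of $C$ except for the interiors of the discs $D_f$ with $f\notin T$. We place these in $B$. Their boundaries $\gamma_f$ are disjoint curves on the sphere $\partial B$. Fix a point of $\partial B$ on none of them, and let $U_f\subseteq\partial B$ be the disc bounded by $\gamma_f$ that avoids this point. Any two of the discs $U_f$ are disjoint or nested. Choose depths $t_f\in(0,1)$ with $t_f<t_{f'}$ whenever $U_f\subsetneq U_{f'}$. In a collar $\partial B\times[0,1]$ of $B$, the discs
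\[
(\gamma_f\times[0,t_f])\cup (U_f\times\{t_f\})
\]
are pairwise disjoint and meet $N$ only in their boundaries $\gamma_f$. Taking them as the missing discs $D_f$ embeds $C$ in $M\cong\Sbb^3$.
\end{proof}

\begin{rem}
In the second implication, simple connectedness served only to recognise $M$. So any connected complex $C$ with $H_1(C,\Fbb_p)=0$ and a planar rotation system embeds in a closed 3-manifold with fundamental group $\pi_1(C)$. The sleeve together with the $g$ curves $\gamma_f$, $f\in T$, is a Heegaard diagram of that manifold.
\end{rem}

\end{document}
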